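\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Optimal Parsing with Bounded Access is APX-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A macro scheme parses a string into explicit symbols and copies of other substrings.
Its height is the largest number of pointers that must be followed to read one symbol.
Bounding the height is the most direct way to combine Lempel-Ziv compression with random access, which is also the purpose of LZ-End.
For a fixed height, the known approximation guarantees are polynomial in the length $n$ of the string.
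We give a deterministic polynomial-time algorithm that, for any $h$, finds a scheme of height at most $h$ whose size is within a factor $O(h^2)$ of the optimum, independently of $n$.
We also show that no fixed height admits an approximation scheme unless $\mathrm{P}=\mathrm{NP}$, so the problem is APX-complete for every fixed $h$.
The case $h=1$ gives a constant-factor approximation for choosing the reference of a relative Lempel-Ziv parsing.
Finally, we obtain polylogarithmic ratios for all heights, even when every pointer must go to the left.
\end{abstract}

\section{Introduction}
Dictionary compressors represent a repetitive string by a few phrases, most of which are pointers to equal substrings.
The LZ77 parsing~\cite{LZ77} is small and easy to compute, but reading one symbol from it may require a long chain of pointers.
Kreft and Navarro~\cite{KN} introduced LZ-End to make access cheap, by requiring sources to end at phrase boundaries.
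Bannai et al.~\cite{BFKNSU} showed that this restriction has a computational price: greedy parsing is no longer optimal, and optimal parsing is NP-hard.

The restriction in LZ-End is a means to an end.
One can instead bound the cost of access itself, by allowing any parsing in which every symbol is reached after at most $h$ pointers.
Let $b_h$ be the minimum number of phrases in such a parsing, and let $z_h\ge b_h$ be the minimum when all pointers must go to the left.
A parsing of height $h$ answers an access query with $h+1$ predecessor searches, in space proportional to its number of phrases.
Height one is essentially relative Lempel-Ziv (RLZ) compression~\cite{KPZ}, which is widely used for collections that need random access.
Left-to-right parsings of larger height were introduced by Lipt\'ak et al.~\cite{LMN} and by Bannai et al.~\cite{BFHMP}.

For fixed $h$, block trees~\cite{BT} are within a factor $n^{O(1/h)}$ of the optimum, and we know of no earlier subpolynomial guarantee, even for $h=1$.
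Nor can LZ77 serve as the lower bound in a better analysis, because $z_h$ can be polynomially larger than the LZ77 size~\cite{SF}.
This leaves two questions:
\begin{itemize}
\item How closely can an efficient algorithm approach the best compression that a given access cost permits?
\item In particular, can a nearly optimal reference for RLZ be found efficiently?
\end{itemize}

We settle the first question up to the value of the constant for every fixed height, and answer the second affirmatively.
Our results are the following.
\begin{enumerate}
\item In deterministic polynomial time, we compute a parsing of height at most $h$ with $O(h^2)\cdot b_h$ phrases (Theorem~\ref{thm:main}).
For every fixed $h\ge1$, some constant ratio greater than $1$ is NP-hard to achieve (Theorem~\ref{thm:hard}).
\item We compute an RLZ reference and parsing whose total size is within a constant factor of the best over \emph{all} reference strings (Corollary~\ref{cor:rlz}).
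\item We compute a left-to-right parsing of height at most $h$ with $O(h^2\log^2 n)\cdot b_h$ phrases (Theorem~\ref{thm:left}).
For every $h$, we thus approximate $b_h$ within $O(\log^2 n)$ and $z_h$ within $O(\log^4 n)$ (Corollary~\ref{cor:all}).
\end{enumerate}
The new guarantees matter when $h=o(\log n)$.
For heights above a suitable multiple of $\log n$, we do not improve on balanced grammars.

Section~\ref{sec:hard} proves the hardness result.
Section~\ref{sec:lp} gives a linear program whose variables indicate which \emph{substrings} are available at each height, without naming their sources.
Section~\ref{sec:round} rounds it.
The main step selects, among heavily overlapping substrings, a sparse family from which each of them can be assembled with a constant number of pointers.
Section~\ref{sec:left} treats left-to-right parsings.

\subsection*{Related work}
Macro schemes are due to Storer and Szymanski~\cite{SS}, who proved NP-completeness for many variants, including ones without nested pointers.
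The closest earlier work is by Cicalese and Ugazio~\cite{CU}, who showed that optimal left-to-right parsing of any constant height is NP-hard and APX-hard.
Shibata and Fujie~\cite{SF} gave worst-case bounds on the ratio between height-bounded parsings and LZ77, which are tight for $h\ge\log n$.
Gagie et al.~\cite{GPV} analyzed the construction of RLZ references by sampling.
For macro schemes of unbounded height, Shibata and Bannai~\cite{SB} gave exponential-time algorithms and noted that no polynomial-time constant-factor approximation is known.
For LZ-End, random access in linear space is possible~\cite{KS,BG}, but even the optimal parsing can be logarithmically larger than LZ77~\cite{BGJLTZ}.

Our rounding uses the quasi-kernels of Chv\'atal and Lov\'asz~\cite{CL}.
Charging a substring to a phrase boundary inside one of its occurrences is the idea behind string attractors~\cite{KP}.
The use of leftmost occurrences at every scale in Section~\ref{sec:left} follows block trees~\cite{BT}.

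\section{Preliminaries}

\subsection{Strings}
The input is a string $w$ of length $n\ge2$.
For a string $X$, we write $X[a..b]$ for its substring from position $a$ to position $b$.
For $1\le i<|X|$, \emph{gap} $i$ of $X$ is the place between $X[i]$ and $X[i+1]$.
The gaps \emph{inside} $X[a..b]$ are $a,\dots,b-1$.

A \emph{dictionary} is a set $\cF$ of nonempty strings that contains every symbol and every nonempty substring of each of its members.
Membership in all dictionaries below can be tested in polynomial time.
Let $\kappa_\cF(X)$ be the minimum number of members of $\cF$ whose concatenation is $X$; it can be computed by dynamic programming.
We omit the subscript when $\cF$ is clear.

\begin{lemma}\label{lem:kappa}
Let $X$ and $Y$ be nonempty strings.
\begin{enumerate}
\item[(a)] If $Y$ is a substring of $X$, then $\kappa(Y)\le\kappa(X)$.
\item[(b)] $\kappa(X)+\kappa(Y)-1\le\kappa(XY)\le\kappa(X)+\kappa(Y)$.
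\item[(c)] For $r\ge1$, $X$ contains $\lfloor\kappa(X)/r\rfloor$ disjoint substrings $Z$ with $\kappa(Z)=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and the first inequality of (b), restrict an optimal factorization; the border between $X$ and $Y$ splits at most one factor.
The second inequality of (b) is clear.
For (c), $r$ consecutive factors of an optimal factorization cannot be replaced by fewer.
\end{proof}

\subsection{Height-bounded parsing}
\begin{definition}
A \emph{scheme} for $w$ is a factorization of $w$ into \emph{phrases}.
Each phrase is either a \emph{literal}, which is one symbol, or a \emph{copy}, which has another occurrence in $w$ as its \emph{source}.
The position of a literal has \emph{height} $0$.
A position in a copy has height one more than the corresponding position in the source, and all heights must be finite.
The height of an interval, or of the scheme, is the largest height of its positions.
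A scheme is \emph{left-to-right} if every source starts before its phrase.
\end{definition}
The minimum number of phrases in a scheme of height at most $h$ is $b_h(w)$, and the minimum over left-to-right schemes is $z_h(w)$.
We assume $1\le h\le n$.
A \emph{boundary} is a gap between two phrases.
For example, $\mathtt{a}\,|\,\mathtt{b}\,|\,\mathtt{ab}\,|\,\mathtt{abab}$ needs height $2$, whereas $\mathtt{a}\,|\,\mathtt{b}\,|\,\mathtt{ab}\,|\,\mathtt{ab}\,|\,\mathtt{ab}$ can be given height $1$.

This definition counts every pointer that is followed.
In~\cite{BFHMP,SF}, a phrase that overlaps its own source may skip its repetitions in one step.
We treat that convention in Section~\ref{sec:overlap}.

\subsection{Graphs}
We write $\tau(G)$ for the size of a minimum vertex cover of $G$.
On cubic graphs, it is NP-hard to approximate $\tau(G)$ within some constant greater than $1$~\cite{AK}.
The distance between two edges of a graph is their distance in the line graph.
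Let $d_h(G)$ be the minimum size of an edge set that is within distance $h$ of every edge.

\begin{lemma}[Chv\'atal and Lov\'asz~\cite{CL}]\label{lem:qk}
Every loopless digraph has a vertex set $K$, computable in polynomial time, such that no arc joins two vertices of $K$ and every vertex has a path of at most two arcs to $K$.
\end{lemma}
\begin{proof}
Scan the vertices in any order, and mark a vertex if it has no arc to a vertex marked earlier.
Then scan the marked vertices in reverse order, and add a vertex to $K$ if it has no arc to a vertex already in $K$.
Each scan excludes the arcs within $K$ in one direction and adds at most one arc to the paths.
\end{proof}

\section{APX-hardness of computing the optimal parsing}\label{sec:hard}
Like the reduction in~\cite{BFKNSU}, ours starts from vertex cover.
It passes through edge domination.

\begin{theorem}\label{thm:hard}
For every fixed $h\ge1$, there is $\eta>0$ such that approximating $b_h(w)$ within $1+\eta$ is NP-hard.
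\end{theorem}
\begin{proof}
Let $B$ be a simple bipartite graph with $N$ edges, and use its vertices as symbols.
Let $w_B$ be the concatenation of the blocks $u\,\$\,v\,\#_e$, one for each edge $e=uv$ with $u$ on the left side.
The symbols $\#_e$ are distinct.
We first show that
\begin{equation}\label{eq:dom}
b_h(w_B)=3N+d_h(B).
\end{equation}
We may assume that all phrases of length one are literals.
The only longer substrings that can repeat have the form $u\$$ or $\$v$.
Hence each block consists either of four literals, or of two literals and a copy that contains its $\$$.
In the second case, the source lies in the block of an adjacent edge.
Following the pointers from a $\$$ shows that the edges with four literals are within distance $h$ of every edge.
Conversely, given such an edge set, write its blocks with literals.
Let each edge at distance $j\ge1$ from the set copy the two symbols that it shares with an adjacent edge at distance $j-1$.
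Its block then has height at most $j$.
This proves~\eqref{eq:dom}.

Now let $G$ be a cubic graph with $m$ edges.
We obtain a bipartite graph $B$ by replacing each edge $e=uv$ with a gadget.
We map each edge of this gadget to an end of $e$: to the end that it touches if there is one, and to either end otherwise.

For $h\ge2$, the gadget is a path $u,s,v$ with a pendant path of $h-1$ edges attached to $s$.
An edge within distance $h$ of the last pendant edge lies in the gadget or touches $u$ or $v$.
So every feasible edge set is mapped to a vertex cover.
Conversely, one edge at each vertex of a vertex cover forms a feasible set.
Thus $d_h(B)=\tau(G)$.

For $h=1$, the gadget is a path $u,u',s,v',v$ with a pendant edge at $s$.
A feasible set contains an edge at $s$ in every gadget; fix one for each gadget.
The fixed edges fail to dominate $uu'$ or $v'v$, so the set contains a further edge that lies in the gadget or touches $u$ or $v$.
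Hence its other edges are mapped to a vertex cover.
Conversely, take one edge at each vertex of a cover, and for each $e=uv$, named so that $u$ is in the cover, take $sv'$.
Thus $d_1(B)=m+\tau(G)$.

In both cases, $b_h(w_B)=c_hm+\tau(G)$ for a constant $c_h$.
Since $\tau(G)\ge m/3$, the theorem follows from~\cite{AK}.
\end{proof}

\section{Linear programming formulation}\label{sec:lp}
Let $H$ be a string with a weight $x_p\ge0$ on each gap $p$, and let $\|x\|=\sum_p x_p$.
A \emph{charge} of a string $X$ in $(H,x)$ is a nonnegative function $\omega(i,p)$, where $i$ is a gap of $X$ and $p$ is a gap of $H$, with two properties.
First, $\omega(i,p)=0$ unless $X$ has an occurrence in $H$ that places gap $i$ on gap $p$.
Second, $\sum_i\omega(i,p)\le x_p$ for every $p$.
The \emph{charge inside} $X[a..b]$ is
\[
\omega[a,b]=\sum_{a\le i<b}\ \sum_p\omega(i,p).
\]

The program has the following nonnegative variables, where $0\le k\le h$ and $X$ ranges over the distinct substrings of $w$ of length at least two.
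\begin{itemize}
\item $x_p$ for each gap $p$ of $w$, which indicates that $p$ is a boundary.
\item $y_k(X)$, which indicates that $X$ has an occurrence of height at most $k$. We put $y_{-1}(X)=0$.
\item The values of a charge $\omega_{k,X}$ of $X$ in $(w,x)$, which indicate the boundaries inside one such occurrence.
\end{itemize}
Being a charge is a linear condition.
We minimize $\|x\|$ subject to the following constraints, for all $k$, $X$ and $1\le a<b\le|X|$:
\begin{align}
y_h(w)&=1,\label{eq:top}\\
y_k(X[a..b])&\ge y_k(X),\label{eq:mono}\\
\omega_{k,X}[1,|X|]&\ge y_k(X),\label{eq:one}\\
\omega_{k,X}[a,b]&\ge y_k(X)-y_{k-1}(X[a..b]).\label{eq:cut}
\end{align}
There are $O(hn^4)$ variables and constraints, so the program can be solved in polynomial time.

\begin{lemma}\label{lem:lp}
The optimal value lies between $1$ and $b_h(w)$.
\end{lemma}
\begin{proof}
The lower bound follows from~\eqref{eq:top} and~\eqref{eq:one}.
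For the upper bound, take an optimal scheme and give $x$ and $y$ the values $0$ and $1$ as described above.
Then~\eqref{eq:top} and~\eqref{eq:mono} hold.
If $y_k(X)=0$, let $\omega_{k,X}=0$.
Otherwise, choose an occurrence of $X$ of minimum height, and let $\omega_{k,X}(i,p)=1$ exactly when this occurrence places gap $i$ on a boundary $p$.

An interval of length at least two with no boundary inside it lies in one copy.
So its content has an occurrence of strictly smaller height.
Applying this to the chosen occurrence gives~\eqref{eq:one}, and applying it to the subintervals of that occurrence gives~\eqref{eq:cut}.
\end{proof}

Fix an optimal solution and let $\eps=1/(h+1)$.
Define $\cA_{-1}=\emptyset$ and
\[
\cA_k=\{X: y_k(X)\ge(k+1)\eps\}\qquad(0\le k\le h).
\]
Then $w\in\cA_h$, and~\eqref{eq:cut} gives
\begin{equation}\label{eq:pay}
X\in\cA_k,\quad a<b,\quad X[a..b]\notin\cA_{k-1}\qquad\Longrightarrow\qquad\omega_{k,X}[a,b]\ge\eps.
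\end{equation}

\section{A constant-factor approximation}\label{sec:round}
We make the strings of $\cA_k$ available at height $k$, one level at a time.
Writing out all of them would be too expensive, because many of them can charge the same gap.
The next lemma removes this redundancy, with no loss that depends on the number of length scales.

\begin{lemma}[Selection]\label{lem:select}
Let $\cF$ be a dictionary, let $\kappa=\kappa_\cF$, and let $\cA$ be a set of substrings of $H$.
Suppose that each $X\in\cA$ has a charge $\omega_X$ in $(H,x)$ such that $\omega_X[a,b]\ge\eps$ whenever $\kappa(X[a..b])\ge5$.
Then we can compute in polynomial time a set $\cD\subseteq\cA$ such that
\begin{enumerate}
\item[(i)] every $X\in\cA$ is a concatenation of at most four strings, each of which belongs to $\cF$ or is a substring of a member of $\cD$, and
\item[(ii)] $\sum_{X\in\cD}\kappa(X)\le1728\,\|x\|/\eps$.
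\end{enumerate}
\end{lemma}
\begin{proof}
Strings with $\kappa(X)\le4$ already satisfy (i).
Every other string has a \emph{class} $t\in\{1,2,4,\dots\}$, defined by $4t<\kappa(X)\le8t$.
We process the classes in decreasing order.

\smallskip\noindent\emph{Construction.}
Let $\cV_t$ consist of the strings of class $t$ in $\cA$ that are not substrings of a string selected in a larger class.
For a string $Y$, let $f(Y)$ be the result of deleting its longest prefix with $\kappa\le t$.
Form a digraph on $\cV_t$ with an arc $X\to X'$ whenever $X\ne X'$ and $f(X)$ is a substring of $X'$.
Let $K_t$ be the set given by Lemma~\ref{lem:qk}.
Define $g$ and $K'_t$ symmetrically, deleting suffixes instead of prefixes.
We select the strings of $K_t\cup K'_t$, and $\cD$ is the set of all selected strings.

\smallskip\noindent\emph{Proof of (i).}
It suffices to consider $X\in\cV_t$.
Suppose that $X\to X'\to X''$, and fix an occurrence of $f(X)$ in $X'$.
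The prefix that $f$ deletes from $X'$ meets this occurrence in a possibly empty prefix with $\kappa\le t$.
Hence $f(f(X))$ is a substring of $f(X')$, and therefore of $X''$.
The same conclusion is immediate for shorter paths.
So $f(f(X))$ is a substring of a member of $K_t$, and symmetrically $g(g(X))$ is a substring of a member of $K'_t$.

These two strings are obtained from $X$ by deleting a prefix and a suffix, respectively, each with $\kappa\le2t$.
The deleted parts are disjoint because $\kappa(X)>4t$.
Thus $X$ is a prefix of $g(g(X))$ followed by $f(f(X))$, which proves (i).

\smallskip\noindent\emph{Overlap within a class.}
Fix a gap $p$ of $H$.
Suppose that distinct strings $X_1,\dots,X_r\in K_t$ have occurrences $H[a_j..b_j]$ with $p$ inside them, numbered so that $b_1\le\dots\le b_r$.
There is no arc $X_j\to X_{j+1}$.
So $a_{j+1}$ is strictly to the right of the position where the suffix $f(X_j)$ starts.
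As $a_{j+1}\le p<b_j$, the string $H[a_j..a_{j+1}-1]$ is a prefix of $X_j$ that is longer than the deleted one, and it has $\kappa\ge t+1$.
The concatenation of these $r-1$ strings is a substring of $X_1$.
Lemma~\ref{lem:kappa} gives $(r-1)t+1\le8t$, so $r\le8$.
The same holds for $K'_t$.
Hence at most $16$ selected strings of one class have an occurrence with $p$ inside it.

\smallskip\noindent\emph{Overlap between classes.}
The \emph{core} of a string $X$ of class $t\ge2$ is what remains after deleting both its longest prefix and its longest suffix with $\kappa\le t$.
The core of a string of class $1$ is the whole string.
Say that $X\in\cD$ \emph{uses} $p$ if $\omega_X(i,p)>0$ for some gap $i$ inside its core.

Suppose that $X$ of class $t$ and $X'$ of class $t'\le t/8$ both use $p$, and consider the two occurrences that witness this.
If the occurrence of $X'$ extended to the left of that of $X$, it would contain the deleted prefix of $X$ together with the next symbol.
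This would give $\kappa(X')>t\ge8t'$, which is impossible.
The same argument applies on the right.
So $X'$ is a substring of $X$, contrary to $X'\in\cV_{t'}$.
Hence the strings that use $p$ belong to at most three classes, and there are at most $48$ of them.

\smallskip\noindent\emph{Proof of (ii).}
Let $X\in\cD$, and let $q$ be the value of $\kappa$ on its core.
If its class is $t\ge2$, then $q\ge\kappa(X)-2t>2t$.
So in every class we have $q\ge5$ and $q\ge\kappa(X)/4$.
By Lemma~\ref{lem:kappa}(c), the charge inside the core is at least
\[
\lfloor q/5\rfloor\,\eps\ \ge\ q\eps/9\ \ge\ \kappa(X)\,\eps/36.
\]
Each string puts a charge of at most $x_p$ on gap $p$.
So the charges inside all cores sum to at most $48\|x\|$, and (ii) follows.
\end{proof}

We next turn the selected strings into a scheme.

\begin{lemma}[Assembly]\label{lem:assemble}
Let $\cD_0,\dots,\cD_h$ be sets of substrings of $w$ with $\cD_h=\{w\}$.
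Let $\cF_k$ be the dictionary of all symbols and all substrings of members of $\cD_0\cup\dots\cup\cD_{k-1}$.
Then we can compute in polynomial time a scheme for $w$ of height at most $h$ with at most $2\sum_{k=0}^h\sum_{X\in\cD_k}\kappa_{\cF_k}(X)$ phrases.
\end{lemma}
\begin{proof}
For each $X\in\cD_k$, fix an occurrence in $w$, which we call a \emph{home of level $k$}, and factorize it optimally over $\cF_k$.
Cut $w$ at both ends of every factor of every home, and call the resulting intervals \emph{fragments}.
A home with $q$ factors contributes at most $q+1\le2q$ endpoints, so the number of fragments satisfies the stated bound.

Each fragment is either disjoint from a given home or contained in one of its factors.
The \emph{level} of a fragment is the least level of a home that contains it.
A fragment of level $k$ belongs to $\cF_k$.
If it is one symbol, make it a literal.
Otherwise it has an occurrence inside a home of level less than $k$, and we use this occurrence as its source.
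By induction on $k$, every position in a home of level $k$ has height at most $k$.
\end{proof}

\begin{theorem}\label{thm:main}
Given $w$ and $h$, we can compute in deterministic polynomial time a scheme for $w$ of height at most $h$ with $O(h^2)\cdot b_h(w)$ phrases.
\end{theorem}
\begin{proof}
Solve the linear program.
We construct $\cD_0,\dots,\cD_{h-1}$ in turn, define $\cF_k$ as in Lemma~\ref{lem:assemble}, and maintain the invariant
\[
\kappa_{\cF_k}(Z)\le4\qquad\text{for all }Z\in\cA_{k-1}.
\]
It is vacuous for $k=0$.
If it holds for $k$, then a string $Z$ with $\kappa_{\cF_k}(Z)\ge5$ has length at least two and is not in $\cA_{k-1}$.
By~\eqref{eq:pay}, Lemma~\ref{lem:select} applies to $\cF_k$ and $\cA_k$ with the charges $\omega_{k,X}$.
Let $\cD_k$ be its output.
Part (i) is the invariant for $k+1$, and part (ii) gives $\sum_{X\in\cD_k}\kappa_{\cF_k}(X)=O(\|x\|/\eps)$.

Finally, let $\cD_h=\{w\}$.
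Since $w\in\cA_h$, the invariant, Lemma~\ref{lem:kappa}(c) and~\eqref{eq:pay} give $\lfloor\kappa_{\cF_h}(w)/5\rfloor\,\eps\le\|x\|$.
Lemma~\ref{lem:assemble} now yields a scheme of height at most $h$ with $O(h\|x\|/\eps)$ phrases.
By Lemma~\ref{lem:lp}, this is $O(h^2)\cdot b_h(w)$.
\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:main} show that the problem is APX-complete for every fixed height.

In RLZ, the reference $R$ is stored explicitly, and it need not be made of pieces of $w$.
Let $z(w\mid R)$ be the minimum number of factors of $w$, each a symbol or a substring of $R$.

\begin{corollary}\label{cor:rlz}
Given $w$, we can compute in deterministic polynomial time a string $R$ for which $|R|+z(w\mid R)$ is within a constant factor of its minimum over all strings.
\end{corollary}
\begin{proof}
Given a scheme of height at most $1$ with $m$ phrases, let $R$ be the concatenation of its literals in text order.
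Every source consists of consecutive literals, so $|R|+z(w\mid R)\le2m$.
By Theorem~\ref{thm:main}, it remains to show that $b_1(w)=O(|R|+z(w\mid R))$ for every $R$.

Apply Lemma~\ref{lem:select} with $H=R$, all weights equal to $1$, $\eps=1$, and the dictionary of single symbols.
Let $\cA$ be the set of common substrings of $R$ and $w$, each charged to the gaps of one of its occurrences in $R$.
We obtain a set $\cD_0$ of substrings of $w$ of total length $O(|R|)$, and part (i) gives $\kappa_{\cF_1}(w)\le4z(w\mid R)$.
Now apply Lemma~\ref{lem:assemble} with $h=1$.
\end{proof}

\section{Left-to-right parsings}\label{sec:left}
The scheme of Theorem~\ref{thm:main} may contain pointers to the right.
We can avoid them at the price of two logarithmic factors.

\subsection{Rounding with leftmost occurrences}
\begin{theorem}\label{thm:left}
Given $w$ and $h$, we can compute in deterministic polynomial time a left-to-right scheme of height at most $h$ with $O(h^2\log^2n)\cdot b_h(w)$ phrases.
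\end{theorem}
\begin{proof}
We use the same linear program.
Let $\cG_k$ consist of all symbols and the strings of $\cA_{k-1}$; by~\eqref{eq:mono}, it is a dictionary.
Let $X\in\cA_k$ and $q=\kappa_{\cG_k}(X)$.
By~\eqref{eq:one}, \eqref{eq:pay} and Lemma~\ref{lem:kappa}(c) with $r=2$,
\begin{equation}\label{eq:total}
\omega_{k,X}[1,|X|]\ \ge\ \eps\cdot\max\{1,\lfloor q/2\rfloor\}\ \ge\ \eps q/3.
\end{equation}

\smallskip\noindent\emph{Homes.}
For each $k<h$ and each $\ell\in\{1,2,4,\dots\}$, scan the strings of length $3\ell$ in $\cA_k$ in the order of their leftmost occurrences.
Select a string unless its middle third occurs in a string selected earlier in the same scan.
The leftmost occurrence of a selected string becomes a home of level $k$.
The only home of level $h$ is $w$.

If two strings of length $3\ell$ occur at most $\ell$ positions apart, each contains the middle third of the other.
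So each gap of $w$ is inside occurrences of at most three strings selected in one scan.
By~\eqref{eq:total}, the values $\kappa_{\cG_k}(X)$ of these strings sum to at most $9\|x\|/\eps$.
Also $\kappa_{\cG_h}(w)\le3\|x\|/\eps$.
Factorize each home of level $k$ optimally over $\cG_k$, and form fragments as in Lemma~\ref{lem:assemble}.
There are $O(h\log n\cdot\|x\|/\eps)=O(h^2\log n)\cdot b_h(w)$ fragments, and a fragment of level $k$ belongs to $\cG_k$.

\smallskip\noindent\emph{Phrases.}
Consider a fragment of level $k$, and let $I$ be a subinterval of it whose content belongs to $\cG_k$.
We show how to write $I$ with $O(\log n)$ phrases.
Make its first and last positions literals.
If other positions remain, then $k\ge1$ and the content of $I$ is in $\cA_{k-1}$.

Call a dyadic interval $J=[j\ell+1,(j+1)\ell]$, with $\ell$ a power of two, \emph{admissible} if $I$ contains $J$ and $\ell$ further positions on each side of it.
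The maximal admissible intervals partition the remaining positions of $I$.
A maximal one of length $\ell$ is at distance less than $3\ell$ from an end of $I$, since otherwise its dyadic parent would be admissible.
So there are $O(1)$ of each length, and $O(\log n)$ in total.

Each such $J$ is the middle third of an occurrence of a string in $\cA_{k-1}$.
By the selection rule, the content of $J$ occurs in a home of level $k-1$ that starts before $J$.
The fragment has level $k$, so it is disjoint from this home, which therefore lies entirely to the left of $J$.
We copy $J$ from there.

Taking $I$ to be each whole fragment gives a left-to-right scheme of the stated size.
By induction, positions in a home of level $k$ have height at most $k$.
\end{proof}

\begin{corollary}\label{cor:all}
For every $h$ given as part of the input, $b_h$ can be approximated within $O(\log^2n)$ and $z_h$ within $O(\log^4n)$ in polynomial time.
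\end{corollary}
\begin{proof}
Let $z$ be the size of the LZ77 parsing with overlaps allowed.
A straight-line program for $w$ with $O(z\log n)$ rules and depth at most $C\log n$, for a constant $C$, can be built in polynomial time~\cite{Gaw}.
Copying each repeated nonterminal from its first occurrence gives a left-to-right scheme of size $O(z\log n)$ and height at most $C\log n$.
Moreover, $z=O(b\log n)$, where $b\le b_h$ is the size of the smallest scheme of any height~\cite{NOP}.
This settles the case $h\ge C\log n$.
For smaller $h$, use Theorems~\ref{thm:main} and~\ref{thm:left}.
\end{proof}

\subsection{Self-overlapping phrases}\label{sec:overlap}
In the left-to-right encodings of~\cite{BFHMP,SF}, if a copy starts at $i$ and its source starts at $i-d$, then position $i+j$ refers directly to position $i-d+(j\bmod d)$.
Let $\hat z_h(w)$ be the minimum size at height at most $h$ under this convention.
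It can be much smaller than $z_h(w)$ on periodic strings.
Our method extends to it if the height is allowed to double.

\begin{theorem}\label{thm:overlap}
Under this convention, we can compute in deterministic polynomial time a left-to-right encoding of height at most $2h$ with $O(h^3\log^2n)\cdot\hat z_h(w)$ phrases.
\end{theorem}
\begin{proof}
Let $U_Z$ be the prefix of $Z$ whose length is the smallest period of $Z$.
For each $k$ and each substring $Z$ of length at least two, add a variable $y'_k(Z)\ge0$ and variables $\sigma_{k,Z}(i)\ge0$ for the gaps $i$ of $U_Z$.
Require
\[
\sum_i\sigma_{k,Z}(i)\le1,\qquad
y'_k(Z)\le y_k(U_Z[a..b])+\sum_{a\le i<b}\sigma_{k,Z}(i)\quad(1\le a<b\le|U_Z|).
\]
For $k\ge1$, replace $y_{k-1}$ by $y'_{k-1}$ in~\eqref{eq:cut}.

The optimal value is at most $\hat z_h(w)$.
To see this, define $x$ and $y$ from an optimal encoding as before, but charge $X$ to its \emph{leftmost} occurrence of height at most $k$.
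This occurrence has a boundary inside it, since otherwise shifting it left by the offset $d$ of its phrase would not increase its height.
So~\eqref{eq:one} holds.
Let $y'_k(Z)$ indicate that $U_Z$ is a concatenation of at most two strings with occurrences of height at most $k$, and let $\sigma_{k,Z}$ mark their border, if any.
If an occurrence of $Z$ of height at most $k$ lies in one copy with offset $d$, then $|U_Z|\le d$.
Its first $|U_Z|$ positions thus refer to at most two intervals, of height at most $k-1$.
Hence $y'_{k-1}(Z)=1$, and the modified~\eqref{eq:cut} holds.

Define $\cA_k$ and $\cG_k$ as before, and let $\cG^*_0=\cG_0$.
For $k\ge1$, let $\cG^*_k$ be the dictionary of all symbols and all substrings of powers $U^j$, where $U$ is a substring of $w$ with $\kappa_{\cG_k}(U)\le2h+2$.
Suppose that $y'_{k-1}(Z)\ge(k+\frac12)\eps$.
Scan the gaps of $U_Z$, and cut whenever the weight $\sigma_{k-1,Z}$ accumulated since the previous cut exceeds $\eps/2$.
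This gives at most $2h+2$ parts, each with weight at most $\eps/2$ inside it.
Each part is therefore a symbol or a member of $\cA_{k-1}$, and so $Z\in\cG^*_k$.
Consequently, for $X\in\cA_k$, every substring of $X$ outside $\cG^*_k$ has charge at least $\eps/2$ inside it.
Thus~\eqref{eq:total} holds for $q=\kappa_{\cG^*_k}(X)$, with $6$ in place of $3$.

Choose homes as in Theorem~\ref{thm:left}, and factorize them over $\cG^*_k$.
This gives $O(h^2\log n)\cdot\hat z_h(w)$ fragments.
A fragment of level $0$ is a literal.
A fragment $Z$ of level $k\ge1$ is a substring of a power $U^j$ as above.
Its prefix of length $\min\{|Z|,|U|\}$ is a substring of $UU$, so it splits into at most $4h+4$ members of $\cG_k$.
We write each of them with $O(\log n)$ phrases, as in Theorem~\ref{thm:left}.
The rest of $Z$, if any, is one copy with offset $|U|$, and all its positions refer to this prefix.
By induction, positions in a home of level $k$ have height at most $2k$.
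\end{proof}

\section{Conclusions}
For every fixed bound on the number of pointers followed per access, the smallest macro scheme can be approximated within a constant factor, but not arbitrarily well unless $\mathrm{P}=\mathrm{NP}$.
The same algorithm finds an RLZ reference that is optimal up to a constant factor.
We have not optimized the constants or the running time.
Several questions remain.
\begin{itemize}
\item Does $z_h$ have a constant-factor approximation for fixed $h$?
We obtained only a polylogarithmic ratio, and for $\hat z_h$ we also doubled the height.
\item One factor $h$ in Theorem~\ref{thm:main} comes from the spacing of the thresholds, and the other from paying for each level separately.
Can either be removed?
\item Is there an $o(\log n)$-approximation when $h=\Theta(\log n)$, perhaps with a polylogarithmic increase in height?
\end{itemize}

\end{document}
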